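\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,bm}
\usepackage[most]{tcolorbox}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist{nosep, leftmargin=.6cm}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue}
\numberwithin{equation}{section}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}

\newcommand{\D}{\mathcal{D}_n}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Prob}[1]{\mathbf{P}\left(#1\right)}
\newcommand{\E}[1]{\mathbf{E}\left[#1\right]}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{\Large\bf A short proof that random win-lose games\\
can be solved in expected polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a random win-lose game, the entries of the two $n\times n$ payoff matrices are
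independent Bernoulli variables with parameter $p=p(n)$. Collevecchio, Lugosi, Vetta
and Zhang proved that a Nash equilibrium of such a game can be computed in expected
polynomial time unless $p$ lies in one of two windows, near $n^{-1}$ and near
$n^{-1/2}$. We give a short proof of a stronger statement: support enumeration runs in
expected time $O(n^2)$ whenever $np\le 0.4$ or $np$ exceeds an absolute constant. This
closes the second window and shrinks the first to a bounded range of $np$. The
probabilistic tools are the union bound and Harris's inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

Every finite game has a Nash equilibrium in mixed strategies~\cite{Nash51}, but the
proof of this fact gives no efficient way to find one. This paper concerns the cost of
finding one on average, in two-player games whose payoffs are random bits.

\subsection{The complexity of equilibria}

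In the worst case the problem is PPAD-complete~\cite{DGP09}, already for two
players~\cite{CDT09}. It stays hard for \emph{win-lose} games, in which all payoffs are
$0$ or $1$~\cite{AKV05}, and even for $3$-sparse win-lose games~\cite{BFGS26}.

Random instances are more tractable. B\'ar\'any, Vempala and Vetta~\cite{BVV07} showed
that a game with Gaussian or uniform payoffs is likely to have an equilibrium with very
small supports, so that trying supports in order of size is fast with high probability.
They asked for an algorithm that is fast in \emph{expectation}. This is more demanding,
because the exceptional games may take exponential time, and their probability must be
small enough to pay for it.

Collevecchio, Lugosi, Vetta and Zhang~\cite{CLVZ25} found such an algorithm for random
win-lose games with parameter $p\sim cn^{-a}$. Their theorem covers every
$a\notin\{1/2,1\}$. It also covers $a=1/2$ when $c\le e^{-52}2^{-8}$ or $c\ge0.977$, and
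$a=1$ when $c\le0.3849$ or $c\ge\log^9n$.

\subsection{Overview and results}

We prove the following theorem, using an algorithm that does not need to know $p$.

\begin{tcolorbox}
\begin{tm}\label{tm:main}
If $np\le0.4$ or $np\ge e^{60}$, then support enumeration finds a Nash equilibrium of
the random $n\times n$ win-lose game with parameter $p$ in expected time $O(n^2)$,
uniformly in $p$.
\end{tm}
\end{tcolorbox}

In each case treated in~\cite{CLVZ25}, either $np\to\infty$ or $\limsup np\le0.3849$.
Hence Theorem~\ref{tm:main} contains their theorem. It also covers all $c$ when $a=1/2$,
which they left open. Table~\ref{tab:results} shows how the proof is divided.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c}
& Range of $p$ & Source of the equilibrium\\ \hline\hline
Regime 0: Section~\ref{sec:reg0} & $p\le0.4\,n^{-1}$ or $p\ge2n^{-1/2}$
 & pure strategies\\ \hline
Regime 1: Section~\ref{sec:reg1} & $e^{60}n^{-1}\le p\le10^{-17}n^{-1/2}$
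 & disjoint cycles\\ \hline
Regime 2: Section~\ref{sec:reg2} & $10^{-17}n^{-1/2}\le p\le2n^{-1/2}$
 & overlapping cycles\\ \hline
\end{tabular}
\caption{The three regimes.}\label{tab:results}
\end{table}

As in~\cite{CLVZ25}, we view the game as a bipartite digraph and look for a short
\emph{stable cycle}. The main argument of that paper shows that there are many disjoint
cycles and that they cannot all be unstable. Its second step is a union bound over all
families of cycles, which fails when cycles are too plentiful. The cycle length must
therefore be tuned closely to $p$. This calls for Janson's inequality, and the values of
$p$ for which the tuning fails are handled by a pairing procedure and by two sprinkling
arguments.

We remove that union bound. We test cycles one at a time, always taking the \emph{first}
available cycle in a fixed order. Apart from the few arcs that are found, the search
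reveals only that certain sets of arcs are not fully present. By Harris's inequality,
such information can only help a cycle to be stable. The length now needs no tuning, and
a crude pigeonhole argument supplies cycles that are short enough. In this way one
computation, in Section~\ref{sec:reg1}, covers the whole range treated in Sections~5--7
of~\cite{CLVZ25}. Section~\ref{sec:reg2} runs the same search for longer, in order to
close the window at $n^{-1/2}$.

\subsection{Related work and borrowed ideas}

Pure equilibria of random games have a long history; see, for instance,
\cite{GGN68,RS00}. Recent work studies the value of random zero-sum games~\cite{CM26}
and the cycles of best-response dynamics~\cite{KLZ26}. For the expected time needed to
solve a random win-lose game, we know of no proof other than that of~\cite{CLVZ25}.

Several of our ingredients are not new, although we include their proofs. The digraph of
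a win-lose game appears in~\cite{CLR06,AOV07}. From~\cite{CLVZ25} we take stable cycles,
Lemma~\ref{lm:stable}, the basic criteria for a pure equilibrium, and the plan of
checking for a pure equilibrium before searching for small supports. The exposure method
of Lemma~\ref{lm:expose} is known in random graph theory; Riordan~\cite[Section~3]{Rio22}
uses it to test cliques one by one. Lemma~\ref{lm:short} adapts the connecting lemmas
used for expanders, such as~\cite[Lemma~3.1]{Mon14}. The device of repeatedly subdividing
a set of starting points also comes from that literature; compare~\cite{FNNPS17}.

\section{Equilibria and support enumeration}\label{sec:alg}

We first fix notation, and then reduce Theorem~\ref{tm:main} to two probability bounds.

\subsection{Preliminaries}

The row and column players have payoff matrices $\bm A=(a(i,j))$ and $\bm B=(b(i,j))$,
with $i,j\in[n]$. All $2n^2$ entries are independent, and each equals $1$ with
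probability $p$ and $0$ otherwise. We write $d:=np$. Logarithms are natural. We assume
that $n$ exceeds a suitable absolute constant, since smaller games are solved in bounded
time. All implicit constants are absolute.

\begin{tcolorbox}
\begin{df}
Probability vectors $\bm x,\bm y$ on $[n]$ form a \emph{Nash equilibrium} if every $i$
in the support of $\bm x$ maximizes $(\bm A\bm y)_i$ and every $j$ in the support of
$\bm y$ maximizes $(\bm x^\intercal\bm B)_j$. The equilibrium is \emph{pure} (a PNE) if
both supports have size $1$, and \emph{small} if both have size at most
$\frac1{10}\log n$.
\end{df}
\end{tcolorbox}

We quote three standard results. Every bimatrix game has a Nash
equilibrium~\cite{Nash51}. Linear programs can be solved in polynomial
time~\cite{Kha79}. Finally, consider a random subset of a finite set whose elements are
included independently. \emph{Harris's inequality}~\cite{Har60} states that two
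decreasing events are positively correlated, and hence that an increasing event and a
decreasing event are negatively correlated.

\subsection{The algorithm}

For nonempty $S,T\subseteq[n]$, the \emph{program of $(S,T)$} asks for probability
vectors $\bm x$ and $\bm y$, vanishing outside $S$ and $T$ respectively, such that every
$i\in S$ maximizes $(\bm A\bm y)_i$ and every $j\in T$ maximizes
$(\bm x^\intercal\bm B)_j$. These constraints are linear. Any solution is an equilibrium,
and the program is feasible when $S$ and $T$ are the supports of an equilibrium.

\begin{tcolorbox}[title={Support Enumeration}]
\begin{enumerate}
\item If the game has a PNE, return it.
\item Otherwise solve the programs of all pairs $(S,T)$, in increasing order of
$\max(|S|,|T|)$, and return the first solution found.
\end{enumerate}
\end{tcolorbox}

Step 1 takes time $O(n^2)$: compute the column maxima of $\bm A$ and the row maxima of
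$\bm B$, and then scan the entries. Step 2 examines at most $4^n$ pairs. If a small
equilibrium exists, it examines at most $n^{(\log n)/5}$ pairs. The expected running time
is therefore at most
\[
O(n^2)+\poly(n)\left(e^{(\log n)^2/5}\,\Prob{\text{no PNE}}
+4^n\,\Prob{\text{no small equilibrium}}\right).
\]
This is $O(n^2)+o(1)$ provided that
\begin{align}
\Prob{\text{no PNE}}&\le e^{-(\log n)^2/4},\label{eq:goal1}\\
\Prob{\text{no small equilibrium}}&\le3\,(0.249)^n.\label{eq:goal2}
\end{align}
We prove \eqref{eq:goal1} for all $p$, and \eqref{eq:goal2} in each of the three regimes.

\section{Regime 0: pure equilibria}\label{sec:reg0}

At the two extremes of $p$, pure equilibria suffice.

\begin{tcolorbox}
\begin{tm}\label{tm:reg0}
The bound \eqref{eq:goal1} holds for every $p$. If $d\le0.4$ or $p\ge2n^{-1/2}$, then
$\Prob{\text{\rm no PNE}}\le2\,(0.249)^n$.
\end{tm}
\end{tcolorbox}

\begin{proof}
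A pair $(i,j)$ with $a(i,j)=b(i,j)=1$ is a PNE, so
\begin{equation}\label{eq:pne}
\Prob{\text{no PNE}}\le(1-p^2)^{n^2}\le e^{-d^2}.
\end{equation}
This proves the first claim for $d\ge\frac12\log n$ and the second for $p\ge2n^{-1/2}$.

Call row $i$ \emph{idle} if the $i$th row of $\bm B$ is zero, and column $j$ \emph{idle}
if the $j$th column of $\bm A$ is zero. Suppose there is no PNE. An idle row and an idle
column would form one, so one player has no idle strategy. By symmetry, at the cost of a
factor $2$, assume that no row is idle. Then each row $i$ has a column $j$ with
$b(i,j)=1$, and $j$ is not idle, for otherwise $(i,j)$ would be a PNE. The number $Y$ of
non-idle columns depends only on $\bm A$, so
\[
\Prob{\text{no PNE}}\le2\,\E{\left(1-(1-p)^Y\right)^n}.
\]
If $d\le\frac12\log n$, then $(1-p)^Y\ge(1-p)^n\ge n^{-2/3}$. The right-hand side is then
at most $2\exp(-n^{1/3})$, which completes the proof of \eqref{eq:goal1}.

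Now let $d\le0.4$. We have $1-(1-p)^Y\le dY/n\le de^{Y/n-1}$, and $Y$ is binomial with
$n$ trials and success probability at most $d$. Therefore
\[
\Prob{\text{no PNE}}\le2\left(\frac de\right)^n\E{e^Y}
\le2\left(\frac{d\,(1+(e-1)d)}{e}\right)^n\le2\,(0.249)^n.\qedhere
\]
\end{proof}

\section{Cycles and mixed equilibria}\label{sec:graph}

From now on $d\ge e^{60}$, and we put
\begin{equation}\label{eq:ell}
\ell:=1+\left\lceil\frac{4\log n}{\log d}\right\rceil.
\end{equation}
Since $e^{60}\le d\le n$, we have $\ell\le6\log n/\log d\le\frac1{10}\log n$. Moreover,
$\ell\le17$ whenever $d\ge n^{1/4}$.

\subsection{The digraph and its stable cycles}

Let $\D$ be the bipartite digraph with parts $R=\{r_1,\dots,r_n\}$ and
$C=\{c_1,\dots,c_n\}$ that has the arc $(r_i,c_j)$ when $b(i,j)=1$ and the arc
$(c_j,r_i)$ when $a(i,j)=1$. Each possible arc is present independently with probability
$p$. The payoff of a pure strategy is the total probability that the opponent places on
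its in-neighbours. We identify digraphs with their arc sets. Cycles and walks are
directed, and a cycle is \emph{short} if its length is at most $2\ell$.

\begin{tcolorbox}
\begin{df}
A \emph{fork} of a cycle $Z$ is a pair of possible arcs $\{(u,w),(v,w)\}$, where $u$ and
$v$ are distinct vertices of $Z$ and the \emph{tip} $w$ is not on $Z$. A cycle of $\D$ is
\emph{stable} if $\D$ contains none of its forks.
\end{df}
\end{tcolorbox}

A short cycle has at most $\binom\ell2$ forks with any given tip, and so at most
$\ell^2n$ forks in all.

\begin{tcolorbox}
\begin{lm}[\cite{CLVZ25}]\label{lm:stable}
If $\D$ has a short stable cycle, then the game has a small equilibrium.
\end{lm}
\end{tcolorbox}

\begin{proof}
Let $Z$ be such a cycle, and take an equilibrium of the subgame on its vertices. Its
supports have size at most $\ell\le\frac1{10}\log n$. A strategy $w$ outside $Z$ has at
most one in-neighbour on $Z$. If it has none, it earns $0$. If it has one, say $u$, then
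it earns no more than the successor of $u$ on $Z$. So neither player gains by leaving the
subgame.
\end{proof}

\subsection{The existence of short cycles}

Call a vertex set \emph{large} if it has at least $6nd^{-1/4}$ vertices in each of $R$
and $C$. Let $\mathcal G$ be the event that every large set contains a short cycle of
$\D$.

\begin{tcolorbox}
\begin{lm}\label{lm:short}
$\Prob{\mathcal G}\ge1-5^{-n}$.
\end{lm}
\end{tcolorbox}

\begin{proof}
Put $s:=\lceil2n/\sqrt d\,\rceil$ and $k:=\lceil d^{1/4}\rceil$, so that
\[
ps^2\ge4n,\qquad(k+1)s\le6nd^{-1/4},\qquad k^{\ell-1}\ge n.
\]
Except with probability $2\cdot4^ne^{-ps^2}\le5^{-n}$, there is an arc from $S$ to $T$
whenever $S$ and $T$ are $s$-sets in opposite parts. We show that this property implies
$\mathcal G$.

Fix a large set $X$, and consider only walks inside $X$. For $U\subseteq X\cap R$, let
$N_j(U)$ be the set of ends of the walks of length exactly $j$ that start in $U$. It lies
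in $R$ for even $j$ and in $C$ for odd $j$. By the property above,
\begin{equation}\label{eq:grow}
\text{if $|N_j(U)|\ge s$, then $N_{j+1}(U)$ misses fewer than $s$ vertices of $X$ in its
part.}
\end{equation}
In that case $|N_{j+1}(U)|\ge ks$, because $X$ is large.

Let $U_0$ be any $s$-subset of $X\cap R$, so that $|N_0(U_0)|=s$. Given $U_j$ with
$|N_j(U_j)|\ge s$, split it into at most $k$ pieces of size at most
$\lceil|U_j|/k\rceil$. As $|N_{j+1}(U_j)|\ge ks$, some piece $U_{j+1}$ has
$|N_{j+1}(U_{j+1})|\ge s$. Since $|U_0|\le k^{\ell-1}$, the set $U_{\ell-1}$ is a single
vertex $u$. By \eqref{eq:grow}, the set $N_\ell(\{u\})$ misses fewer than $s$ vertices of
$X$ in its part.

As $U_0$ was arbitrary, fewer than $s$ vertices $u\in X\cap R$ lack this last property.
The same holds with all arcs reversed. Since $X$ has at least $2s$ vertices in each part,
some $u$ has the property in both directions, and then some vertex $v$ admits walks of
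length $\ell$ from $u$ to $v$ and from $v$ to $u$. The resulting closed walk contains a
short cycle.
\end{proof}

\subsection{Testing cycles one at a time}

A \emph{query} is an ordered list of sets of possible arcs. Its \emph{answer} is the
first set on the list that is contained in $\D$, or ``none'' if there is no such set.

\begin{tcolorbox}
\begin{lm}\label{lm:expose}
Suppose that queries are asked in turn, each determined by the previous answers. Fix a
sequence of answers that has positive probability, and let $F$ be the union of the arc
sets in it. Then, for every increasing family $\mathcal U$ of digraphs,
\[
\Prob{\D\in\mathcal U\mid\text{\rm these answers}}\le\Prob{\D\cup F\in\mathcal U}.
\]
\end{lm}
\end{tcolorbox}

\begin{proof}
These answers occur exactly when $F\subseteq\D$ and none of the sets that were passed
over is contained in $\D$. The second condition is a decreasing event. Given
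$F\subseteq\D$, the digraph has the law of $\D\cup F$, whose arcs are independent. Now
apply Harris's inequality to this law.
\end{proof}

We apply the lemma to the procedure below, in which all lists follow a fixed order. The
procedure belongs to the analysis only; the algorithm never runs it.

\begin{tcolorbox}[title={The Testing Procedure}]
Perform up to $m$ \emph{trials}. In each one, let $H$ be the set of arcs returned in
earlier trials, and proceed as follows.
\begin{enumerate}
\item Choose a set $X$ of vertices, the \emph{pool}, as a function of the earlier answers.
\item Query the list of all possible short cycles inside $X$. If the answer is ``none'',
stop: the procedure \emph{stalls}. Otherwise call the answer $Z$.
\item Query the list of all forks of $Z$. If the answer is ``none'', stop: $Z$ is a short
stable cycle. Otherwise the trial \emph{fails}, and the next one begins.
\end{enumerate}
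\end{tcolorbox}

If $\D$ has no short stable cycle, then either the procedure stalls or all $m$ trials
fail. Regimes 1 and 2 use different pools and different values of $m$.

\section{Regime 1: disjoint cycles}\label{sec:reg1}

When $np^2$ is small, it is enough to use each vertex once.

\begin{tcolorbox}
\begin{tm}\label{tm:reg1}
If $e^{60}n^{-1}\le p\le10^{-17}n^{-1/2}$, then $\D$ has a short stable cycle with
probability at least $1-2\cdot5^{-n}$.
\end{tm}
\end{tcolorbox}

\begin{proof}
First we check that $np^2\le100^{-\ell}$. If $d\le n^{1/4}$, then
$np^2\le n^{-1/2}\le100^{-\ell}$, because $\ell\le\frac1{10}\log n$. Otherwise
$\ell\le17$, and $np^2\le100^{-17}$ by assumption.

Take $m:=\lceil n/(2\ell)\rceil$, and let the pool consist of the vertices that lie on no
cycle from an earlier trial. It always has at least $n-(m-1)\ell\ge n/2$ vertices in each
part, so it is large. Thus the procedure cannot stall on the event $\mathcal G$.

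Consider a trial, and condition on all answers up to and including its cycle $Z$. Every
arc of $H$ starts on an earlier cycle, so no fork of $Z$ has an arc in $H\cup Z$. By
Lemma~\ref{lm:expose} and the union bound over forks, the trial fails with conditional
probability at most
\[
\ell^2np^2\le4^\ell\cdot100^{-\ell}=5^{-2\ell}.
\]
Hence all $m$ trials fail with probability at most $5^{-2\ell m}\le5^{-n}$.
Lemma~\ref{lm:short} completes the proof.
\end{proof}

The constant $0.977$ in~\cite{CLVZ25} comes from using \eqref{eq:pne} against a
last-resort algorithm with running time $O(2.598^n)$. With the same last resort, the
arguments so far already reach their ranges of $p$. The next section fills the remaining
window near $n^{-1/2}$, and so removes the need for that algorithm.

\section{Regime 2: closing the gap with overlapping cycles}\label{sec:reg2}

When $np^2$ is of constant order, our bound on the failure probability of a trial is a
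constant close to $1$. We then need a large multiple of $n$ trials, so vertices must be
reused.

\begin{tcolorbox}
\begin{tm}\label{tm:reg2}
If $10^{-17}n^{-1/2}\le p\le2n^{-1/2}$, then $\D$ has a short stable cycle with
probability at least $1-3\cdot5^{-n}$.
\end{tm}
\end{tcolorbox}

\begin{proof}
Here $d=\Theta(\sqrt n)$, so $\ell\le17$. Call a vertex \emph{fresh} if it lies on the
cycle of fewer than $\log n$ earlier trials. Let the pool be a maximal set of fresh
vertices no two of which have a common out-neighbour in $H$, chosen by a fixed rule. Only
fresh vertices are used, so each vertex lies on $O(\log n)$ of the cycles. Hence all
out-degrees in $H$ are $O(\log n)$.

\medskip\noindent\textbf{Step 1: a single trial.}
Condition on all answers up to and including the cycle $Z$ of some trial. By the choice
of the pool, each fork of $Z$ has at most one arc in $H\cup Z$. The forks with one such
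arc number $O(\log n)$, and each lies in $\D\cup H\cup Z$ with probability $p$. Every
other fork does so with probability $p^2$. By Lemma~\ref{lm:expose} and Harris's
inequality, $Z$ is stable with conditional probability at least
\[
(1-p^2)^{\ell^2n}(1-p)^{O(\log n)}\ge\gamma,
\]
for an absolute constant $\gamma>0$. Take $m:=\lceil2n/\gamma\rceil$. Then all $m$ trials
fail with probability at most $e^{-2n}\le5^{-n}$.

\medskip\noindent\textbf{Step 2: the tips are spread out.}
Fix a set $W$ of at most $n^{0.9}$ vertices. Under the same conditioning,
Lemma~\ref{lm:expose} shows that the trial returns a fork with tip in $W$ with
probability at most $\ell^2|W|p^2+O(p\log n)=O(n^{-0.1})$. Let $\mathcal B$ be the event
that, for some such $W$, at least $n/3$ trials return a fork with tip in $W$. A union
bound over $W$ and over the set of these trials gives
\[
\Prob{\mathcal B}\le4^n\,2^m\left(O(n^{-0.1})\right)^{n/3}\le5^{-n},
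\]
because $m=O(n)$.

\medskip\noindent\textbf{Step 3: stalling.}
Suppose that $\mathcal G$ holds and the procedure stalls. We show that $\mathcal B$
holds. The last pool $X$ is not large, so it has $O(n^{7/8})$ vertices in one part, say
$R$. Let $W$ be the set of out-neighbours of $X\cap R$ in $H$. Then
$|W|=O(n^{7/8}\log n)\le n^{0.9}$.

At most $2\ell m/\log n=o(n)$ vertices are not fresh. So $n-o(n)$ vertices of $R$ are
fresh and outside $X$, and by the maximality of $X$ each of them sends an arc of $H$ into
$W$. Only $O(|W|\log n)=o(n)$ of these arcs lie on the cycles returned. The others lie in
returned forks, which have two arcs each. Thus at least $n/3$ trials returned a fork with
tip in $W$, and $\mathcal B$ holds.

\medskip
Consequently, if $\D$ has no short stable cycle, then all $m$ trials fail, or
$\mathcal B$ holds, or $\mathcal G$ does not hold. Each of these events has probability
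at most $5^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:main}]
Theorem~\ref{tm:reg0} gives \eqref{eq:goal1} for all $p$, and \eqref{eq:goal2} in
Regime~0. Theorems~\ref{tm:reg1} and~\ref{tm:reg2}, together with Lemma~\ref{lm:stable},
give \eqref{eq:goal2} in Regimes~1 and~2. The three regimes cover every $p$ with
$np\le0.4$ or $np\ge e^{60}$.
\end{proof}

\section{Conclusion}\label{sec:conc}

Support enumeration solves a random win-lose game in expected quadratic time unless
$0.4<np<e^{60}$. We have not tried to optimize these constants. The range between them
remains open, and our method does not reach all of it: for small constant $np$, the
probability that $\D$ has few short cycles is not small enough to pay for an exhaustive
search. The question of B\'ar\'any, Vempala and Vetta for Gaussian and uniform payoffs is
also left untouched, since our argument relies on the digraph of a win-lose game.

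\end{document}
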